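\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\vv}{\mathfrak v}
\newcommand{\zz}{\mathfrak z}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Rae}{\R_{\mathrm{an},\exp}}
\newcommand{\RG}{\R_{\mathcal G^*}}
\newcommand{\RGe}{\R_{\mathcal G^*,\exp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{O-minimality of automorphic forms in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Many applications of model theory to arithmetic geometry rest on the fact that modular objects become ``tame'' when they are restricted to a fundamental domain. The simplest instance is an immediate consequence of the $q$-expansion:
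\begin{prop}\label{hol}
A holomorphic modular form for $\mathrm{SL}_2(\ZZ)$, restricted to the standard fundamental domain, is definable in the o-minimal structure $\Rae$.
\end{prop}
Much deeper statements of this kind were proved by Peterzil and Starchenko for theta functions \cite{PS}, by Klingler, Ullmo and Yafaev for the uniformisation of Shimura varieties \cite{KUY}, and by Bakker, Klingler and Tsimerman for period maps \cite{BKT}.

These results concern holomorphic objects. They leave the problem of deciding \emph{which automorphic forms are definable in an o-minimal structure}. To our knowledge, it has not been decided for a single Maass cusp form for $\mathrm{SL}_2(\ZZ)$. The problem also arises in physics. The tameness conjectures of \cite{G, DGS} predict that the couplings of effective theories of gravity are definable, and a basic example of such a coupling is the non-holomorphic Eisenstein series $E(z,3/2)$ \cite{GG}.

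The difficulty is that $q^m$ is replaced by a Bessel function, whose expansion at infinity usually diverges. Individual functions of this type are known to be definable (see \cite{DGS, GRV}), but a Maass form is an infinite sum of them. In higher dimension there are, in addition, infinitely many incommensurable rates of decay, and the Fourier expansion may be non-abelian.

\medskip

In this paper we solve the problem for all lattices, arithmetic or not, in linear groups of real rank one. The general construction needs some notation, so we first describe it for a Maass cusp form
$$f(x+iy)=\sum_{m\ne0}a_m\sqrt y\,K_\nu(2\pi|m|y)e^{2\pi imx}.$$
For $p=0,1,2,\dots$, set
$$F_p(u,q,x)=\sum_{m\ne0}\frac{a_m\,q^{|m|}e^{2\pi imx}}{2\,\Gamma(\nu+\frac12)\sqrt{|m|}}\int_p^{p+1}e^{-\tau}\tau^{\nu-\frac12}\Big(1+\frac{\tau u}{4\pi|m|}\Big)^{\nu-\frac12}d\tau .$$
Then $f=\sum_pF_p(1/y,e^{-2\pi y},x)$. The piece $F_p$ is exponentially small in $p$, and it is holomorphic in $u$ on the union of a wide sector and a disc of radius about $1/p$. This is the shape of Tougeron's description of summable functions \cite{T}. Van den Dries and Speissegger \cite{DS} built an o-minimal structure from such functions, and Rolin, Servi and Speissegger \cite{RSS} enlarged it to a structure $\RG$ in which real powers of $q$ are allowed. We write $\RGe$ for its expansion by the exponential function.

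Our main result (see Th.~\ref{main}) says that the constant terms are the only obstruction to tameness.
\begin{thm}\label{A}
Let $\G$ be a lattice in a connected simple linear Lie group $G$ of real rank one, and let $\phi$ be an automorphic form on $\G\backslash G$. The restriction of $\phi$ to a Siegel fundamental set is definable in some o-minimal structure if and only if all exponents of its constant terms are real. In that case it is definable in $\RGe$.
\end{thm}
Thus one o-minimal structure defines all cusp forms, and indeed all square-integrable automorphic forms, of all these lattices. The structure of Prop.~\ref{hol} is too small for this (Th.~\ref{sharp}):
\begin{thm}\label{B}
Let $f$ be a non-constant eigenfunction of moderate growth, with eigenvalue $s(1-s)$, on a non-compact hyperbolic surface of finite area. Then $f$ is definable in $\Rae$ if and only if $s\in\ZZ$.
\end{thm}
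In particular, Maass cusp forms on such a surface and $E(z,3/2)$ are tame, but they are not definable in $\Rae$. For surfaces we also determine the tame eigenfunctions without any growth hypothesis (Th.~\ref{weak}). In Sect.~\ref{appl} we deduce uniform bounds for nodal and critical sets.

To prove Th.~\ref{A} we express $\phi$ through its boundary distribution, as is done for Maass forms in \cite{LZ}. This brings all $K$-types and all Fourier terms, abelian or not, into one explicit form which can be cut into pieces as above. The o-minimality of $\RGe$ is taken from \cite{RSS}. We do not treat groups of higher real rank. There the rates of decay vary with the point, and the problem remains open.

\section{Automorphic forms and o-minimal structures}\label{basics}
\subsection{Groups of rank one}
Let $G$ be as in Th.~\ref{A}. We realise it as a semialgebraic group of real matrices in such a way that, in the Iwasawa decomposition $G=NAK$, the group $N$ is upper unipotent, $A$ is diagonal and $K$ is orthogonal. Let $P=MAN$ be the corresponding parabolic subgroup, with $M=K\cap P$, and let $w\in K$ represent the non-trivial element of the Weyl group. Then $G=P\sqcup PwN$, and $P\backslash G$ is the one-point compactification of $N$.

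The Lie algebra of $N$ is $\nn=\vv\oplus\zz$, where $\zz$ is its centre. We have $\vv=0$ exactly when $G/K$ is a real hyperbolic space. We use exponential coordinates $n=(v,t)$ and write $A=\{a_y: y>0\}$, so that
$$(v,t)(v',t')=(v+v',\,t+t'+\tfrac12[v,v']),\qquad a_y(v,t)a_y^{-1}=(\sqrt y\,v,\,yt).$$
Set $H(na_yk)=y$. For suitable Euclidean norms on $\vv$ and $\zz$ we have (see \cite{CDKR})
\begin{equation}\label{inv}
H\big(w\,(v,t)\,a_y\big)=\frac yD,\qquad\text{where } D=(y+|v|^2)^2+|t|^2 .
\end{equation}

Let $\G$ be a lattice in $G$. By \cite{GR}, there are finitely many $k_i\in K$, one for each cusp, such that $N\cap k_i^{-1}\G k_i$ is cocompact in $N$, and $G=\G\mathfrak S$ for a set
$$\mathfrak S=\mathfrak S_0\cup\bigcup_ik_i\,\omega_i\,\{a_y:y\ge1\}\,K .$$
Here $\mathfrak S_0\subset G$ and $\omega_i\subset N$ are compact and semialgebraic, and $\omega_i$ contains a fundamental domain for $N\cap k_i^{-1}\G k_i$. We fix any such $\mathfrak S$.

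When working at one cusp we conjugate so that $k_i=1$, and write $\omega=\omega_i$ and $\G_N=\G\cap N$. The group $\G_N$ meets $Z=\exp\zz$ in a lattice $\G_Z$, and it projects to a lattice in $\vv$.

\subsection{Constant terms}
An \emph{automorphic form} is a smooth function $\phi:\G\backslash G\to\C$ of moderate growth which is finite under $K$ and under the centre of the enveloping algebra. It is real-analytic. Its constant term at a cusp is a finite sum
\begin{equation}\label{const}
\phi^0(na_yk):=\int_{\G_N\backslash N}\phi(n'a_yk)\,dn'=\sum_{s,j}c_{s,j}(k)\,y^s(\log y)^j ,
\end{equation}
where the $c_{s,j}$ are $K$-finite, and hence polynomial in the entries of $k$. Compact quotients always carry their probability measure. The numbers $s$ which occur in \eqref{const}, at any of the cusps, are the \emph{exponents} of $\phi$.

For example, the Eisenstein series $E(z,s)$ of $\mathrm{SL}_2(\ZZ)$, with $\Re s>1$, has exponents $s$ and $1-s$. A cusp form has none.

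\subsection{O-minimal structures}
All structures are expansions of the real field, and parameters are allowed. A structure is \emph{o-minimal} if every definable subset of $\R$ is a finite union of points and intervals. The members of a definable family of sets then have a bounded number of connected components \cite{D}. A complex-valued function is called definable if its real and imaginary parts are.

\begin{defn}
A function on $\G\backslash G$ is \emph{definable} in a structure if its restriction to $\mathfrak S$ is. It is \emph{tame} if it is definable in some o-minimal structure.
\end{defn}

We need three results from the literature. For $R>0$ and an integer $p\ge0$, set
$$S_p=\{u\in\C: 0<|u|<R,\ |\arg u|<2\pi/3\}\ \cup\ \{u\in\C:|u|<R/(p+1)\}.$$

\begin{prop}\label{RSS}\cite{RSS}
The structure $\RGe$ is o-minimal and it defines all restricted analytic functions.

Further, let $B\subset[0,\infty)$ meet each bounded interval in a finite set, let $\Omega\subset\C^d$ be open, and let $\omega\subset\Omega\cap\R^d$ be compact and semialgebraic. For $p\ge0$ and $b\in B$, let $F_{p,b}$ be holomorphic on $S_p\times\Omega$. Suppose that
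$$\sum_{p,b}\theta^p\rho^b\sup|F_{p,b}|<\infty\qquad\text{for some $\theta>1$ and $\rho>0$.}$$
Then, for some $\varepsilon>0$, the function $F(u,q,x)=\sum_{p,b}F_{p,b}(u,x)q^b$ on $[0,\varepsilon]^2\times\omega$ is definable in $\RG$.
\end{prop}
\begin{proof}
The first assertion is the Main Corollary of \cite{RSS}. The second is a special case of the definition of the functions generating $\RG$, namely the case in which $u$ has the single level $1$ and the other variables are convergent. To put $F$ in that form, cover $\omega$ by finitely many small cubes and expand in $x$ about a vertex of each. After the radii in $u$ and $x$ are halved, Cauchy's estimates bound the weighted sums of Taylor coefficients used there by our sup norms. The domains are symmetric under conjugation, so real and imaginary parts have the same form.
\end{proof}

\begin{prop}\label{Pf}\cite{S}
Every o-minimal structure has an o-minimal expansion, its Pfaffian closure, in which the antiderivatives of continuous definable functions on intervals are definable. In particular, this expansion defines $\log$ and $\exp$.
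\end{prop}

\begin{prop}\label{DMM}(Sect.~5 of \cite{DMM})
Suppose that $g$ is definable in $\Rae$ and has an asymptotic expansion $\sum_{m\ge0}c_my^{-m}$ as $y\to\infty$. Then $\sum c_mX^m$ has positive radius of convergence.
\end{prop}

The next lemma will account for the condition on the exponents.

\begin{lem}\label{osc}
Suppose that $g:[1,\infty)\to\C$ is definable in an o-minimal structure. Suppose also that it differs from a finite sum $\sum c_{s,j}y^s(\log y)^j$ by $O(y^{-C})$, for every $C$. Then $c_{s,j}=0$ whenever $s\notin\R$.
\end{lem}
\begin{proof}
By Prop.~\ref{Pf} we may assume that $\exp$ is definable, and so we may subtract the terms with real $s$. Assume that some terms remain. On dividing by the largest of the functions $y^{\Re s}(\log y)^j$ which occur, we get a definable function $T(\log y)+o(1)$. Here $T$ is a non-zero finite trigonometric sum without constant term. Its real or its imaginary part is a non-zero almost periodic function of mean zero, and so has positive upper limit and negative lower limit. A definable real function cannot change sign infinitely often, so this is a contradiction.
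\end{proof}

\section{Bessel series}\label{bessel}
In this section $\vv$ and $\zz$ are arbitrary Euclidean spaces with a bilinear map $[\,,]:\vv\times\vv\to\zz$. If $\vv=0$, integration over $\vv$ means evaluation at $0$. We fix a lattice $\Lambda\subset\zz$, a multi-index $\alpha$, and a circle $\mathcal C\subset\C$ of radius at most $1/4$. For $\mu\in\Lambda\setminus\{0\}$, let $U_\mu$ be a continuous function on $\vv\times\mathcal C$, and assume that $|U_\mu|\le Ce^{C|\mu|}$ for some $C$. We call
\begin{multline}\label{Bdef}
\mathcal B(v_0,t_0,y)=\sum_{\mu\ne0}\oint_{\mathcal C}\int_\vv U_\mu(v,\nu)\,(v+v_0)^\alpha\,e^{i\mu\cdot(t_0+\frac12[v,v_0])}\\
\times\Big(\frac yY\Big)^\nu K_\nu(|\mu|Y)\,dv\,d\nu,\qquad\text{where } Y=y+|v+v_0|^2,
\end{multline}
a \emph{Bessel series}. The integral over $\mathcal C$ is there to accommodate logarithms. By Cauchy's formula, the same expression with a single value of $\nu$ is a special case.

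\begin{prop}\label{Bser}
Let $\omega\subset\vv\times\zz$ be compact and semialgebraic. There are $y_0,c>0$ such that, on $\omega\times[y_0,\infty)$, the series $\mathcal B$ converges absolutely, is $O(e^{-cy})$, and is definable in $\RGe$.
\end{prop}
\begin{proof}
Since $K_\nu=K_{-\nu}$, we have (Sect.~7.3 of \cite{Wat})
$$K_\nu(z)=\frac{\sqrt{\pi/2}}{\Gamma(\sigma+1)}\,\frac{e^{-z}}{\sqrt z}\int_0^\infty e^{-\tau}\tau^\sigma\Big(1+\frac\tau{2z}\Big)^\sigma d\tau,\qquad\sigma=\pm\nu-\tfrac12 ,$$
provided that $\Re\sigma>-1$. We fix the sign so that $\Re\sigma\ge-3/4$ on all of $\mathcal C$. Put $b=|\mu|$, $u=1/y$ and
$$\zeta=(v+v_0)\cdot(v+v_0),\qquad \zeta'=\zeta+\frac{\tau}{2b}.$$
Then
\begin{multline}\label{split}
\Big(\frac yY\Big)^\nu K_\nu(bY)=\frac{e^{-by}}{\sqrt y}\cdot\frac{\sqrt{\pi/(2b)}}{\Gamma(\sigma+1)}\,e^{-b\zeta}\\
\times\int_0^\infty e^{-\tau}\tau^\sigma(1+\zeta u)^{-\nu-\sigma-\frac12}(1+\zeta'u)^\sigma\,d\tau .
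\end{multline}
Substitute this in the term of index $\mu$ of \eqref{Bdef}, remove the factor $e^{-by}/\sqrt y$, and restrict the integration over $(v,\tau)$ to the region
\begin{equation}\label{region}
p\le|v|^2+\tau<p+1 .
\end{equation}
Call the result $F_{p,\mu}(u,v_0,t_0)$. We will show that these functions satisfy the hypotheses of Prop.~\ref{RSS}.

Let $(v_0,t_0)$ range over a bounded complex neighbourhood $\Omega$ of $\omega$, the scalar product being extended bilinearly. Let $b_0>0$ be the least value of $b$. The constants below do not depend on $p$, $\mu$, $\nu$, $v$ or $\tau$.

We have $\zeta=|v|^2+O(1+|v|)$. Hence $\zeta$ lies in the sector $|\arg\zeta|\le\pi/6$ once $|v|$ is large, and it is bounded otherwise. This sector is stable under the addition of positive numbers. Therefore there is a $C_1$ such that, on \eqref{region}, both $\zeta$ and $\zeta'$ lie within distance $C_1$ of the sector and have modulus at most $C_1(p+1)$.

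Take $R=1/(4C_1)$ and let $u\in S_p$. If $|u|<R/(p+1)$, then $|\zeta u|\le1/4$. Otherwise $\zeta u$ lies within $1/4$ of the sector $|\arg|\le5\pi/6$, whose distance from $(-\infty,-1]$ is $1/2$. In both cases $1+\zeta u$ has distance at least $1/4$ from $(-\infty,0]$, and modulus at most $p+2$. The same holds for $1+\zeta'u$. The two powers in \eqref{split}, taken with the principal branch, are therefore holomorphic on $S_p\times\Omega$, and they are $O((p+2)^{C_2})$ there.

The exponential factors satisfy
$$\big|e^{-b\zeta}e^{i\mu\cdot(t_0+\frac12[v,v_0])}\big|\le e^{-b|v|^2+C_3b(1+|v|)}\le e^{-b_0|v|^2/2+C_4b}.$$
Let $\eta=\min(b_0,1)/4$. On \eqref{region} we have
$$e^{-b_0|v|^2/2-\tau}\le e^{-\eta p}\,e^{-b_0|v|^2/4-\tau/2},$$
and the last exponential is integrable against $(1+|v|)^{|\alpha|}\tau^{\Re\sigma}\,dv\,d\tau$, uniformly on $\mathcal C$. Thus $F_{p,\mu}$ is holomorphic on $S_p\times\Omega$ and
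$$\sup|F_{p,\mu}|\ll(p+2)^{C_2}e^{-\eta p}e^{C_5|\mu|}.$$
The same bound holds if the integrand is replaced by its modulus.

Now let $B=\{|\mu|:\mu\ne0\}$ and $F_{p,b}=\sum_{|\mu|=b}F_{p,\mu}$. Prop.~\ref{RSS} applies with $\theta=e^{\eta/2}$ and $\rho=e^{-C_5-1}$. For large $y$ we obtain
$$\mathcal B(v_0,t_0,y)=y^{-1/2}F(1/y,\,e^{-y},\,v_0,t_0),$$
with $F$ definable in $\RG$. The estimates also give absolute convergence, and the decay follows because $b\ge b_0$.
\end{proof}

Bessel series will arise from the following classical integral. For $Y>0$, $\mu\in\R^l\setminus\{0\}$ and $\Re s>l/2$,
$$\int_{\R^l}\frac{e^{-i\mu\cdot t}\,dt}{(Y^2+|t|^2)^s}=\frac{2\pi^{l/2}}{\Gamma(s)}\Big(\frac{|\mu|}{2Y}\Big)^{s-l/2}K_{s-l/2}(|\mu|Y).$$
We differentiate in $\mu$ and use $(z^\nu K_\nu(z))'=-z^\nu K_{\nu-1}(z)$. For a multi-index $\beta$ with $2\Re s>l+|\beta|$, this gives
\begin{equation}\label{FT}
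\int_{\R^l}\frac{t^\beta e^{-i\mu\cdot t}\,dt}{(Y^2+|t|^2)^s}=\sum_{j=0}^{|\beta|}Q_j(\mu,s)\Big(\frac{|\mu|}Y\Big)^{\nu_j}K_{\nu_j}(|\mu|Y),\qquad\nu_j=s-\frac l2-j .
\end{equation}
Here the $Q_j$ are polynomials in $\mu$ whose coefficients are holomorphic in $s$.

\section{Boundary distributions}\label{bdry}
We return to the notation of Sect.~\ref{basics} and fix a cusp. For a finite-dimensional representation $W$ of $P$, let
$$I=\{h\in C^\infty(G,W): h(pg)=p\cdot h(g)\ \text{for all $p\in P$}\}.$$
The group $G$ acts on $I$ by right translation, and the topology is given by the $C^r$-norms $\|h\|_r$ of the restriction of $h$ to $K$. Since $\nn=[\operatorname{Lie}A,\nn]$, Lie's theorem shows that $N$ acts unipotently in every finite-dimensional representation of $P$.

\begin{prop}\label{CW}\cite{C, W}
Let $\phi$ be an automorphic form. There are a representation $W$, a $K$-finite $h\in I$ and a continuous $\G$-invariant functional $\lambda$ on $I$ such that
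$$\phi(g)=\lambda(gh)\qquad\text{for all $g\in G$.}$$
\end{prop}
\begin{proof}
The form $\phi$ generates a Harish-Chandra module $V$ of functions of uniform moderate growth. By Casselman's embedding theorem, applied to the dual of $V$, the module $V$ is a quotient of the $K$-finite part of some $I$ (Ch.~4 of \cite{W}). By the Casselman--Wallach theorem (\cite{C}, Ch.~11 of \cite{W}), this quotient map extends to a continuous $G$-map $I\to C^\infty(\G\backslash G)$. We compose it with evaluation at $1$.
\end{proof}

We first describe $h$, and then $\lambda$.

\subsection{The kernels}
Let $\mathcal K$ be the span of the functions
\begin{equation}\label{mono}
y^\gamma v^\alpha t^\beta\Big(\frac yD\Big)^s\Big(\log\frac yD\Big)^j\qquad(\gamma\in\R,\ s\in\C,\ j\ge0)
\end{equation}
on $N\times(0,\infty)$. It is essential that $\gamma$ is real. The \emph{order} of \eqref{mono} is $|\alpha|+2|\beta|-4\Re s$. The function is integrable over $N$ if its order is less than $-\dim\vv-2\dim\zz$.

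\begin{lem}\label{kernel}
1. If $h\in I$ is $K$-finite, then the coordinates of $(n,y)\mapsto h(wna_y)$ belong to $\mathcal K$.

2. A left- or right-invariant vector field on $N$ sends \eqref{mono} to a linear combination of such functions, each of order smaller by at least $1$.
\end{lem}
\begin{proof}
Write $g=nak$, so that $gg^T=na^2n^T$. The lower right principal minors of $gg^T$ equal those of $a^2$, and so they are real powers of $H(g)$. Each entry of $n$ is a minor of $gg^T$ divided by one of these. Therefore the entries of $n$, and of $k=a^{-1}n^{-1}g$, are sums of polynomials in $g$ times real powers of $H(g)$.

Now $h(g)=na\cdot h(k)$. The function $h|_K$ is polynomial, $N$ acts polynomially on $W$, and the matrix coefficients of $a_y$ on $W$ are combinations of functions $y^s(\log y)^j$. Hence the coordinates of $h(g)$ are sums of terms $Q(g)H(g)^s(\log H(g))^j$ with $Q$ a polynomial. The entries of $wna_y$ are polynomials in $(v,t)$ times real powers of $y$. With \eqref{inv} we deduce 1.

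The vector fields in 2. are linear combinations of $\partial/\partial v_i$, $v_i\,\partial/\partial t_j$ and $\partial/\partial t_j$. For these the assertion is checked by differentiation, on writing $1/D=y^{-1}(y/D)$.
\end{proof}

\subsection{An integral formula}
For $h\in I$ set $F_h(n)=h(wn)$. The functional $\lambda$ is not determined by its restriction to the open cell. The ambiguity is removed by differentiating along $N$, by an argument familiar from the theory of Whittaker vectors \cite{CHM}.

\begin{lem}\label{integral}
There are an integer $m_0$, a right-invariant differential operator $L$ on $N$ and a continuous function $\psi:N/\G_N\to W^*$ such that
\begin{equation}\label{lam}
\lambda(h)=\int_N\langle\psi(n),LF_h(n)\rangle\,dn\qquad\text{for all $h\in\nn^{m_0}I$.}
\end{equation}
\end{lem}
\begin{proof}
The map $h\mapsto F_h$ identifies the elements of $I$ which vanish near $P$ with $C_c^\infty(N,W)$. On this space $\lambda$ is a distribution invariant under right translation by $\G_N$, so it comes from the compact manifold $N/\G_N$. Let $\Delta_N$ be the sum of the squares of a basis of right-invariant vector fields. By elliptic regularity, the distribution equals $(1-\Delta_N)^e\psi$ for some $e$ and some continuous $\psi$. This proves \eqref{lam}, with $L=(1-\Delta_N)^e$, for all $h$ vanishing near $P$.

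Let $I_r$ consist of those $h\in I$ whose derivatives of order at most $r$ vanish on $P$. We claim that, for large $r$, the right-hand side of \eqref{lam} converges and is $O(\|h\|_r)$ on $I_r$.

Indeed, $LF_h(n)$ is a sum of polynomials in $n$ times $(Xh)(wn)$, with $X$ in the enveloping algebra and of degree at most $2e$. Write $wn=p(n)k(n)$ with $p(n)\in NA$ and $k(n)\in K$. By the proof of Lemma~\ref{kernel}, the norm of $p(n)$ on $W$ grows at most polynomially. The distance from $k(n)$ to $M$ is semialgebraic and tends to $0$ as $n\to\infty$, so it is $O(|n|^{-c})$ for some $c>0$. Taylor's formula now gives
$$|LF_h(n)|\ll_r\|h\|_r\,(1+|n|)^{C-c(r-2e)}\qquad(h\in I_r),$$
where $C$ and $c$ do not depend on $r$. This proves the claim.

For large $r$ the functional $\lambda$ is also bounded for $\|\cdot\|_r$. The elements vanishing near $P$ are dense in $I_r$ for this norm, so \eqref{lam} holds on $I_r$. Finally, $I/I_r$ is a space of jets at one point of $P\backslash G$, and thus a finite-dimensional representation of $P$. Hence $\nn^{m_0}I\subset I_r$ for some $m_0$.
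\end{proof}

\section{Definability of automorphic forms}
\subsection{The criterion}
\begin{prop}\label{noncon}
Let $\phi$ be any automorphic form. At each cusp, $\phi-\phi^0$ is definable in $\RGe$ on $\omega\{a_y:y\ge1\}K$, and it is $O(e^{-c\sqrt y})$ there for some $c>0$.
\end{prop}
\begin{proof}
We have $\phi(gk)=\sum c_i(k)\phi_i(g)$, with finitely many polynomials $c_i$ and automorphic forms $\phi_i$. It is therefore enough to consider points $n_0a_y$ with $n_0=(v_0,t_0)\in\omega$. By analyticity we may also assume that $y$ is large.

We expand first along $Z$, and then expand the $Z$-invariant part along $\vv$:
\begin{equation}\label{FE}
(\phi-\phi^0)(n_0a_y)=\sum_{\mu\in\Lambda\setminus\{0\}}\phi_\mu(n_0a_y)+\sum_{\xi\in\Lambda'\setminus\{0\}}A_\xi(y)e^{i\xi\cdot v_0}.
\end{equation}
Here $\Lambda\subset\zz$ and $\Lambda'\subset\vv$ are the lattices of frequencies, and
$$\phi_\mu(g)=\int_{Z/\G_Z}\phi(zg)e^{-i\mu\cdot z}dz,\qquad A_\xi(y)=\int_{\G_N\backslash N}\phi(n_0a_y)e^{-i\xi\cdot v_0}dn_0 .$$
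We will express both sums in \eqref{FE} through Bessel series.

Let $h,\lambda$ be as in Prop.~\ref{CW}, let $m_0,L,\psi$ be as in Lemma~\ref{integral}, and put $F(n,y)=h(wna_y)$. Let $\Delta_\zz$ and $\Delta_\vv$ be the sums of the squares of orthonormal bases of $\zz$ and $\vv$, regarded as left-invariant operators. For $m\ge m_0$, set
$$\Phi=L\Delta_\zz^mF\qquad\text{and}\qquad\Phi'=L\Delta_\vv^mF .$$
By Lemma~\ref{kernel} we can fix $m$ so that the coordinates of $\Phi$ and $\Phi'$ are combinations of functions \eqref{mono} of order less than $-\dim\vv-2\dim\zz-1$. By Cauchy's formula, each such function is an integral, over a circle of radius $1/8$ in the $s$-plane, of continuous multiples of
\begin{equation}\label{pure}
y^\gamma v^\alpha t^\beta(y/D)^s .
\end{equation}
The functions \eqref{pure} are integrable over $N$, uniformly on the circle.

\medskip
\noindent\emph{The first sum.} We integrate by parts in $z$ and apply \eqref{lam} to $\Delta_\zz^mzn_0a_yh$. Since $L$ commutes with right translations, we get
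$$(-|\mu|^2)^m\phi_\mu(n_0a_y)=\int_{Z/\G_Z}\int_N\langle\psi(n),\Phi(nzn_0,y)\rangle\,e^{-i\mu\cdot z}\,dn\,dz .$$
Replace $n$ by $nz^{-1}$. For $n=(v,t)$ we have
$$\int_{Z/\G_Z}\psi(nz^{-1})e^{-i\mu\cdot z}dz=\psi_\mu(v)e^{-i\mu\cdot t},$$
where $\psi_\mu$ is continuous and $|\psi_\mu|\le\sup|\psi|$. The group law then gives
\begin{equation}\label{central}
(-|\mu|^2)^m\phi_\mu(n_0a_y)=\int_\vv\big\langle\psi_\mu(v),\widehat\Phi(v+v_0,\mu,y)\big\rangle\,e^{i\mu\cdot(t_0+\frac12[v,v_0])}\,dv,
\end{equation}
where $\widehat\Phi(v,\mu,y)=\int_\zz\Phi((v,t),y)e^{-i\mu\cdot t}dt$.

Let $l=\dim\zz$ and $Y=y+|v|^2$. By \eqref{FT}, the corresponding transform of \eqref{pure} is
$$\sum_j y^{\gamma+\frac l2+j}\,Q_j(\mu,s)|\mu|^{\nu_j}\;v^\alpha\Big(\frac yY\Big)^{\nu_j}K_{\nu_j}(|\mu|Y),\qquad\nu_j=s-\frac l2-j .$$
The power of $y$ in front is real and independent of $s$, and $Q_j(\mu,s)|\mu|^{\nu_j}$ grows at most polynomially in $\mu$. On substituting in \eqref{central}, we see that the first sum in \eqref{FE} is a finite sum of Bessel series multiplied by real powers of $y$.

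\medskip
\noindent\emph{The second sum.} This is present only if $\vv\ne0$. We integrate by parts with $\Delta_\vv$ and apply \eqref{lam} to $n_0\Delta_\vv^ma_yh$. This vector lies in $\nn^{m_0}I$ because $N$ normalises $\nn$. We get
$$(-|\xi|^2)^mA_\xi(y)=\int_{\G_N\backslash N}\int_N\langle\psi(n),\Phi'(nn_0,y)\rangle\,e^{-i\xi\cdot v_0}\,dn\,dn_0 .$$
On replacing $n$ by $nn_0^{-1}$, this becomes
$$\Big\langle\psi_\xi,\int_N\Phi'((v,t),y)\,e^{-i\xi\cdot v}\,dt\,dv\Big\rangle,\qquad\text{where }\psi_\xi=\int_{N/\G_N}\psi(n)e^{i\xi\cdot v}dn .$$
The vectors $\psi_\xi$ are bounded.

By homogeneity, the integral of \eqref{pure} over $t$ is $c(s)\,y^{\gamma+s}v^\alpha(y+|v|^2)^{l+|\beta|-2s}$, with $c$ holomorphic. We apply \eqref{FT} on $\vv$, with $Y=\sqrt y$. The integral over $v$ is a finite sum of terms
$$c(s)\,Q(\xi,s)\,|\xi|^\nu\,y^{\gamma+s-\nu/2}K_\nu(|\xi|\sqrt y),$$
in each of which $Q$ is polynomial in $\xi$ and $\nu-2s$ is a real constant. Again the power of $y$ is real and independent of $s$, while $\nu$ runs over a circle of radius $1/4$. The second sum in \eqref{FE} is therefore a finite sum of real powers of $y$ times Bessel series in the variable $\sqrt y$. They are formed with the spaces $(0,\vv)$ in place of $(\vv,\zz)$.

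Both assertions now follow from Prop.~\ref{Bser}.
\end{proof}

\begin{thm}\label{main}
For an automorphic form $\phi$ on $\G\backslash G$, the following are equivalent:

1. $\phi$ is tame;

2. all exponents of $\phi$ are real;

3. $\phi$ is definable in $\RGe$.
\end{thm}
\begin{proof}
Assume 1. At a given cusp, fix $n\in\omega$ and $k\in K$. By \eqref{const} and the decay in Prop.~\ref{noncon}, Lemma~\ref{osc} applies to $y\mapsto\phi(na_yk)$. It shows that $c_{s,j}(k)=0$ for $s\notin\R$. This gives 2.

Assume 2. Then the constant terms are definable in $\RGe$, and by Prop.~\ref{noncon} so is $\phi$ at each cusp. On $\mathfrak S_0$ it is a restricted analytic function. This gives 3., which implies 1. by Prop.~\ref{RSS}.
\end{proof}

\begin{cor}\label{L2}
Every square-integrable automorphic form on $\G\backslash G$ is definable in $\RGe$.
\end{cor}
\begin{proof}
It is well known that the exponents of such a form are real, and we recall the reason. The Casimir operator is symmetric, so we may assume that $\phi$ is an eigenfunction with real eigenvalue. Put $\delta=\frac12\dim\vv+\dim\zz$. On left $N$-invariant functions, a suitable multiple of the Casimir operator acts as $(y\partial_y)^2-\delta y\partial_y$ plus a Casimir operator of the compact group $M$. Hence $(s-\delta/2)^2$ is real for each exponent $s$. Square-integrability gives $\Re s<\delta/2$, so $s$ is real.
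\end{proof}

\subsection{Comparison with $\Rae$}
Let $G/K$ be the real hyperbolic space of dimension $d+1$, with coordinates $(x,y)\in\R^d\times(0,\infty)$, and assume that $\G$ has a cusp. Let $f$ be a $\G$-invariant eigenfunction of the (positive) Laplacian, of moderate growth and with eigenvalue $d^2/4-\nu^2$. At a cusp,
\begin{equation}\label{Maass}
f(x,y)=f^0(y)+y^{d/2}\sum_{\mu\ne0}a_\mu K_\nu(|\mu|y)e^{i\mu\cdot x}.
\end{equation}
Taking $y=1$ shows that $a_\mu\ll e^{2|\mu|}$.

\begin{thm}\label{sharp}
If $f$ is non-constant and definable in $\Rae$, then $\nu\in\frac12+\ZZ$. Conversely, if $d=1$ and $\nu\in\frac12+\ZZ$, then $f$ is definable in $\Rae$.
\end{thm}
\begin{proof}
Suppose that $f$ is non-constant and definable in $\Rae$. Some $a_\mu$ is non-zero. Otherwise $f$ would be invariant under $N$ and under its $\G$-conjugates, and these generate $G$.

Let $b$ be the least $|\mu|$ with $a_\mu\ne0$, and choose $x\in\omega$ such that $\sum_{|\mu|=b}a_\mu e^{i\mu\cdot x}\ne0$. By Th.~\ref{main} the exponents are real, so $f^0$ is definable in $\Rae$. Hence so is
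$$g(y)=e^{by}y^{(1-d)/2}\big(f(x,y)-f^0(y)\big).$$
The terms of \eqref{Maass} with $|\mu|>b$ make an exponentially small contribution to $g$. By the expansion of $K_\nu$ at infinity, a non-zero multiple of $g$ is asymptotic to
$$\sum_{m\ge0}\frac{\prod_{j=1}^m\big(4\nu^2-(2j-1)^2\big)}{m!\,(8by)^m}.$$
Unless this series terminates, the ratios of its consecutive coefficients tend to infinity. By Prop.~\ref{DMM}, applied to the real and imaginary parts, it must terminate. Thus $\nu\in\frac12+\ZZ$.

Conversely, for such $\nu$ the function $\sqrt z\,e^zK_\nu(z)$ is a polynomial in $1/z$. If $d=1$, then $f-f^0$ is a polynomial in $1/y$ whose coefficients are convergent power series in $q$ and $\bar q$, where $q$ is the local parameter at the cusp. Further, $f^0$ is a combination of $y^{1/2\pm\nu}$. All of these functions are definable in $\Rae$.
\end{proof}

With $s=\frac12+\nu$ we obtain Th.~\ref{B}. The expansions in the last paragraph are of the kind used by Brown \cite{Br} to define real-analytic modular forms.

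\subsection{Eigenfunctions of arbitrary growth}
Now let $d=1$, and let $f$ be any $\G$-invariant eigenfunction with eigenvalue $1/4-\nu^2$. We scale each cusp to have width $2\pi$. Then
$$f(x,y)=f^0(y)+\sqrt y\sum_{m\ne0}\big(a_mK_\nu(|m|y)+b_mI_\nu(|m|y)\big)e^{imx},$$
and we call the terms involving $I_\nu$ the \emph{principal part}.

\begin{thm}\label{weak}
The function $f$ is tame if and only if, at each cusp, its principal part is finite and the exponents of $f^0$ are real. In that case $f$ is definable in the Pfaffian closure of $\RGe$.
\end{thm}
\begin{proof}
Suppose that the two conditions hold. Then $a_m\ll e^{2|m|}$, so the series of the terms in $K_\nu$ is definable for large $y$ by Prop.~\ref{Bser}. The same proposition applies to $K_\nu(y)$ itself, which does not vanish for large $y$. Since $(I_\nu/K_\nu)'=1/(yK_\nu^2)$, Prop.~\ref{Pf} shows that $I_\nu(y)$ is definable in the Pfaffian closure for large $y$. Hence so is $f$.

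Conversely, suppose that $f$ is tame. Let $g$ be its real or imaginary part, with Fourier coefficients $\hat g(m,y)$. By o-minimality there is an integer $J$ such that, for all $y\ge1$, the function $g(\cdot,y)$ has at most $2J$ sign changes on the circle. Fix $y$, let them be $x_1,\dots,x_{2e}$, and choose the sign in
$$T(x)=\pm\prod_{i=1}^{2e}2\sin\frac{x-x_i}2$$
so that $Tg\ge0$. The function $T$ is a trigonometric polynomial of degree $e\le J$. Its extreme coefficients have modulus $1$, and the moduli of all its coefficients add up to at most $4^J$. By positivity, for every $m$,
$$|\widehat{Tg}(m)|\le\widehat{Tg}(0)\le4^J\max_{|j|\le J}|\hat g(j,y)| .$$
Now $\widehat{Tg}(m-e)$ is a combination of $\hat g(m-2e,y),\dots,\hat g(m,y)$ in which the last coefficient has modulus $1$. By induction on $m>J$, and by conjugation for $m<-J$, we obtain
$$|\hat g(m,y)|\le C_{m,J}\max_{|j|\le J}|\hat g(j,y)|\ll_m e^{(J+1/2)y}.$$
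The Fourier coefficients of $f$ satisfy the same bound, and therefore $b_m=0$ for $|m|>J$.

Finally, the average of $f(2\pi j/(J+1),y)$ over $0\le j\le J$ contains no principal part. It is definable and differs from $f^0(y)$ by an exponentially small term. By Lemma~\ref{osc}, the exponents are real.
\end{proof}

\section{An application to nodal sets}\label{appl}
On a compact analytic manifold, the zero sets in a finite-dimensional space of analytic functions have a bounded number of components. In a cusp, analyticity alone does not prevent components from accumulating at infinity. Th.~\ref{main} excludes this for automorphic functions.

\begin{thm}\label{nodal}
Let $f_1,\dots,f_r$ be real-valued automorphic forms on $\G\backslash G/K$ with real exponents, for instance square-integrable eigenfunctions of the Laplacian. For each $e\ge1$ there is a constant $C$ with the following property. If $Q$ is a real polynomial of degree at most $e$ and $f=Q(f_1,\dots,f_r)$, then each of the sets
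$$\{f=0\},\qquad\{f\ne0\},\qquad\{df=0\}$$
has at most $C$ connected components, and $f$ has at most $C$ critical values.
\end{thm}
\begin{proof}
The derivatives of the $f_i$ along a basis of the Lie algebra of $G$ are automorphic forms, and their exponents are among those of the $f_i$. By Th.~\ref{main}, the preimages of the three sets in $\mathfrak S$ form families definable in $\RGe$, with the coefficients of $Q$ as parameters. They therefore have a bounded number of components. Since $\mathfrak S$ maps continuously onto $\G\backslash G/K$, the same bound holds for the sets themselves.

The sets of critical values also form a definable family. Each has measure zero by Sard's theorem, so it is finite, and its cardinality is its number of components.
\end{proof}

\begin{thebibliography}{CDKR}
\bibitem[BKT]{BKT} B. Bakker, B. Klingler, J. Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. 33 (2020).
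\bibitem[Br]{Br} F. Brown, \emph{A class of non-holomorphic modular forms I}, Res. Math. Sci. 5 (2018).
\bibitem[C]{C} W. Casselman, \emph{Canonical extensions of Harish-Chandra modules to representations of $G$}, Canad. J. Math. 41 (1989).
\bibitem[CHM]{CHM} W. Casselman, H. Hecht, D. Mili\v ci\'c, \emph{Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68 (2000).
\bibitem[CDKR]{CDKR} M. Cowling, A. Dooley, A. Kor\'anyi, F. Ricci, \emph{An approach to symmetric spaces of rank one via groups of Heisenberg type}, J. Geom. Anal. 8 (1998).
\bibitem[DGS]{DGS} M. Douglas, T. Grimm, L. Schlechter, \emph{The tameness of quantum field theory, Part II: Structures and CFTs}, arXiv:2302.04275.
\bibitem[D]{D} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.
\bibitem[DMM]{DMM} L. van den Dries, A. Macintyre, D. Marker, \emph{Logarithmic-exponential power series}, J. London Math. Soc. 56 (1997).
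\bibitem[DS]{DS} L. van den Dries, P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. 81 (2000).
\bibitem[GR]{GR} H. Garland, M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank $1$ semisimple Lie groups}, Ann. of Math. 92 (1970).
\bibitem[GG]{GG} M. Green, M. Gutperle, \emph{Effects of D-instantons}, Nuclear Phys. B 498 (1997).
\bibitem[G]{G} T. Grimm, \emph{Taming the landscape of effective theories}, J. High Energy Phys. (2022).
\bibitem[GRV]{GRV} T. Grimm, G. Ravazzini, M. van Vliet, \emph{Taming non-analyticities of QFT observables}, preprint, 2024.
\bibitem[KUY]{KUY} B. Klingler, E. Ullmo, A. Yafaev, \emph{The hyperbolic Ax--Lindemann--Weierstrass conjecture}, Publ. Math. IH\'ES 123 (2016).
\bibitem[LZ]{LZ} J. Lewis, D. Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. 153 (2001).
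\bibitem[PS]{PS} Y. Peterzil, S. Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. 162 (2013).
\bibitem[RSS]{RSS} J.-P. Rolin, T. Servi, P. Speissegger, \emph{Multisummability for generalized power series}, Canad. J. Math. 76 (2024); arXiv:2203.15047.
\bibitem[S]{S} P. Speissegger, \emph{The Pfaffian closure of an o-minimal structure}, J. Reine Angew. Math. 508 (1999).
\bibitem[T]{T} J.-C. Tougeron, \emph{Sur les ensembles semi-analytiques avec conditions Gevrey au bord}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem[W]{W} N. Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.
\bibitem[Wat]{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.
\end{thebibliography}

\end{document}
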